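\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\maxsmp}{\textsc{max-smpo}}
\newcommand{\kernel}{\textsc{max-kernel-po}}
\newcommand{\cC}{\mathcal C}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{Maximum Stable Matching with Partial Orders:\\ The Boundary of Nontrivial Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When preferences are partial orders, every stable matching is a $2$-approximation of the largest one. Cs\'aji, Kir\'aly and Yokoi attained the ratio $3/2$ for interval orders, even under matroid constraints, and suggested that interval orders may be the limit of nontrivial approximation. We locate this limit among all hereditary classes of posets, both for matroid kernels and for stable marriage, and find two different answers.

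For matroid kernels the suggestion is essentially right. If the posets of the class become interval orders after deleting a bounded number of elements, then the ratio $3/2+\eps$ is attainable. For every other class, the ratio $2-\eps$ is NP-hard to attain and requires exponentially many independence queries.

For stable marriage on simple graphs the limit lies much further out. A ratio below $2$ is attainable whenever the sets of strictly better options are nested up to a bounded number of exceptions. For every other class the ratio $2$ is optimal, assuming the Bansal--Khot variant of the Unique Games Conjecture.
\end{abstract}

\section{Introduction}

Stable matchings exist under very weak assumptions on preferences. If the preferences are partial orders, one can extend them to total orders and run the algorithm of Gale and Shapley \cite{GS}. Fleiner's matroid kernels \cite{Fleiner} allow the same approach under matroid constraints. The outcome is maximal, so it has at least half the size of a largest stable solution. The basic question about the maximization problem is when this factor $2$ can be improved.

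Cs\'aji, Kir\'aly and Yokoi \cite{CKY} gave a $3/2$-approximation for matroid kernels with interval orders. They also proved that for arbitrary partial orders the factor $2$ is optimal under the Unique Games Conjecture (UGC), already for stable marriage. This led them to suggest that interval orders may be the right generality for nontrivial approximation.

In this paper we decide, for every hereditary class of posets, whether the factor $2$ can be improved. For matroid kernels, the posets must be \emph{globally} close to interval orders, and no class has an approximation threshold strictly between $3/2$ and $2$ unless $\mathrm P=\mathrm{NP}$. For stable marriage, it is enough that they are close to interval orders in a \emph{pairwise} sense, and under a standard hardness hypothesis this is also necessary.

\subsection{Basic definitions}

\subsubsection*{Posets and their distance from interval orders.}
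All partial orders are finite and strict. We say that $e$ is \emph{above} $f$ if $e\succ f$, and write $\up f=\{e: e\succ f\}$. The poset $k+k$ consists of two $k$-element chains with no relations between them. An \emph{interval order} is a poset with no induced $2+2$; equivalently, its sets $\up f$ are nested. The \emph{ordinal sum} of two posets places one entirely above the other. A class of posets is \emph{hereditary} if it is closed under isomorphism and induced subposets.

Each description of interval orders has a natural relaxation. The \emph{distance} $\dist(P)$ is the least number of elements whose deletion turns $P$ into an interval order. The \emph{defect} of $P$ is
\[
\df(P)=\max_{f,f'\in P}\ \min\bigl\{|\up f\setminus\up f'|,\ |\up f'\setminus\up f|\bigr\}.
\]
Both parameters vanish exactly on interval orders.

\subsubsection*{Stable marriage.}
Let $G$ be a simple bipartite graph in which every vertex $v$ has a partial order $\succ_v$ on the set $\delta(v)$ of its edges. An edge \emph{blocks} a matching if each of its endpoints is uncovered or ranks it above its matching edge. A matching with no blocking edge is \emph{stable}. The problem $\maxsmp(\cC)$ asks for a largest stable matching when every $\succ_v$ belongs to the class $\cC$.

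\subsubsection*{Matroid kernels.}
Let $M_1,M_2$ be matroids on a set $S$, and let $\succ_1,\succ_2$ be partial orders on $S$. An independent set $X$ \emph{dominates $e$ in $M_i$} if $\{f\in X: e\not\succ_i f\}$ spans $e$ in $M_i$. In particular, $X$ dominates its own elements. A \emph{kernel} is a common independent set that dominates each element in at least one of the two matroids. This restates the definition in \cite{CKY}. The problem $\kernel(\cC)$ asks for a largest kernel when $\succ_1$ and $\succ_2$ belong to $\cC$. For total orders, a kernel exists and can be found in polynomial time with independence oracles \cite{Fleiner}.

Here $\cC$ restricts the order of a whole side. A market in which each agent has its own matroid and order is encoded by taking, on each side, the direct sum of the matroids and the ordinal sum of the orders \cite{CKY}.

\subsection{Our contribution}

Our first result classifies the matroid kernel problem.

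\begin{theorem}\label{thm:kernel}
Let $\cC$ be a hereditary class of posets and let $0<\eps<1$.
\begin{enumerate}[(a)]
\item If $\dist$ is bounded on $\cC$, then $\kernel(\cC)$ has a polynomial-time $(3/2+\eps)$-approximation algorithm.
\item Otherwise, it is NP-hard to approximate $\kernel(\cC)$ within $2-\eps$, even for explicitly given binary matroids. Moreover, in the independence oracle model, any randomized algorithm that attains this ratio with probability at least $1/2$ needs $2^{\Omega(\eps|S|)}$ queries in the worst case.
\end{enumerate}
\end{theorem}

For the classes that can encode markets, this confirms the suggestion of \cite{CKY} exactly.

\begin{corollary}\label{cor:sum}
Let $\cC$ be hereditary and closed under ordinal sums. If $\cC$ contains a poset that is not an interval order, then it is NP-hard to approximate $\kernel(\cC)$ within $2-\eps$ for every $\eps>0$. This holds even if both matroids are direct sums of graphic matroids of bounded size.
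\end{corollary}

The reason is that a $2+2$ allows kernels that come from no linear extension of the preferences. One additional offer can destroy such a kernel, and the damage spreads through the whole instance.

Our second result classifies stable marriage. Its negative part assumes the variant of UGC due to Bansal and Khot \cite{BK}, stated below as Hypothesis~\ref{hyp:BK}.

\begin{theorem}\label{thm:marriage}
Let $\cC$ be a hereditary class of posets.
\begin{enumerate}[(a)]
\item If $\df$ is at most $K$ on $\cC$, then $\maxsmp(\cC)$ has a randomized polynomial-time algorithm whose output is stable and has expected size at least $1/2+\eps_K$ times the optimum. Here $\eps_K>0$ depends only on $K$. The guarantee also holds against the natural LP relaxation.
\item Otherwise, assuming Hypothesis~\ref{hyp:BK}, it is NP-hard to approximate $\maxsmp(\cC)$ within $2-\eps$ for every $\eps>0$.
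\end{enumerate}
\end{theorem}

Part (a) is the main algorithmic result of the paper. It covers orders in which each option has boundedly many better options, or boundedly many incomparable ones. It also covers $(k+k)$-free orders of bounded width, because there are no relations between $\up f\setminus\up f'$ and $\up f'\setminus\up f$. Ordinal sums do not increase the defect.

The two theorems separate the two problems. Ordinal sums of copies of $2+2$ have defect $1$ and unbounded distance. For these preferences the factor $2$ can be improved for stable marriage, while improving it for matroid kernels is NP-hard.

Two limitations should be noted. The constant $\eps_K$ given by our proof is extremely small. Also, Theorem~\ref{thm:marriage}(a) concerns the classical model of simple graphs. Parallel edges are allowed in \cite{CKY}, and we leave the classification for that version of stable marriage open.

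\subsection{Related work}

With ties, finding a largest stable matching is NP-hard \cite{IMMM}. The first constant ratio below $2$ is due to Iwama, Miyazaki and Yamauchi \cite{IMY07}. The ratio $3/2$ was reached by McDermid \cite{McDermid}, and in linear time by Paluch \cite{Paluch} and Z.~Kir\'aly \cite{Kiraly}. Yokoi \cite{Yokoi} extended it to laminar constraints by replacing each edge with three parallel copies.

The closest work to ours is \cite{CKY}, which extends this construction to all matroids and to interval orders. It also notes that $3/2$ is optimal for interval orders under UGC. Theorem~\ref{thm:kernel}(a) is a modest extension of that algorithm. The $(2-\eps)$-hardness proof of \cite{CKY} uses orders made of two long chains, so it applies only to classes that contain $k+k$ for every $k$. We borrow from it the idea of encoding a binary choice by two pendant edges.

The LP that we round appears in \cite{IMY14} for ties and in \cite{CKY} for partial orders. The latter paper shows that its integrality gap is at most $3/2$ for interval orders, and equals $2$ on a small instance with parallel edges. Hence our guarantee against this LP needs the graph to be simple.

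Dudycz, Manurangsi and Marcinkowski \cite{DMM} used the Bansal--Khot hypothesis to show that $3/2$ is optimal for ties. A proof of UGC has recently been announced \cite{OpenAI}. The Bansal--Khot hypothesis additionally asks for expansion, and we keep it as an assumption.

\section{Matroid kernel algorithm with orders of bounded distance}\label{sec:kernel}

In this section we prove Theorem~\ref{thm:kernel}(a). We use the three-copy construction of \cite{Yokoi,CKY}. In the analysis, a rank count replaces the exchange theorem of \cite{CKY}.

\subsection{Description of the algorithm}

Suppose that both orders have distance at most $d$. In each order take a maximal family of disjoint induced copies of $2+2$, and let $D$ be the union of all these copies. Then $|D|\le 8d$, and both orders are interval orders on $S_0=S\setminus D$.

Obtain $M_i^*$ from $M_i$ by replacing each element $e$ with three parallel copies $x_e,y_e,z_e$. We define a total order $>_1$ by listing the copies from best to worst. Go through the elements $f\in S_0$ in nondecreasing order of $|S_0\cap\up_1 f|$. For each $f$, list the copies $y_e$ with $e\succ_1 f$ that are not yet listed, and then list $x_f$. At the end, list the remaining $y$-copies, then the remaining $x$-copies, and then all $z$-copies. Each batch of $y$-copies follows a fixed linear extension of $\succ_1$.

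By transitivity, and since the sets $S_0\cap\up_1 f$ with $f\in S_0$ are nested, we have the following.
\begin{enumerate}[(O1)]
\item If $e\succ_1 f$, then $y_e$ precedes all three copies of $f$.
\item If $e,f\in S_0$ and $e\not\succ_1 f$, then $x_f$ precedes $y_e$.
\end{enumerate}
Define $>_2$ from $\succ_2$ in the same way, with $x$ and $z$ exchanged. Compute a kernel $A^*$ of the new instance, and let $A\subseteq S$ be its projection.

The set $A$ is independent in both matroids. If $A^*$ dominates $y_e$ in $M_i^*$, then $A$ dominates $e$ in $M_i$ by (O1). Hence $A$ is a kernel.

\subsection{Proof of $(3/2+\eps)$-approximation}

\begin{lemma}\label{lem:additive}
Every kernel $N$ satisfies $|N|\le\frac32|A|+|D|$.
\end{lemma}

\begin{proof}
Partition $A$ into $A_x,A_y,A_z$ according to the copy used in $A^*$. For $i=1,2$, let $R_i$ consist of the elements of $N\cap S_0$ that $A$ does not span in $M_{3-i}$. Let $Y_i$ consist of the elements of $A_y\cap S_0$ that $N$ dominates in $M_i$. In each matroid, $A$ fails to span at least $|N|-|A|$ elements of $N$, and no element is unspanned in both. Since $N$ is a kernel, we obtain
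\begin{equation}\label{eq:RY}
|R_1|+|R_2|\ge 2(|N|-|A|)-|D|,\qquad |Y_1|+|Y_2|\ge |A_y|-|D|.
\end{equation}

The set $L=\{x_f: f\in N\cup A_x\}\cup\{y_e: e\in A_y\}$ has rank at least $|N|$ in $M_1^*$. Order $L$ by $>_1$, and then move the copies $x_f$ with $f\in D$ to the front. By (O2), each $y_e$ with $e\in Y_1$ is spanned by earlier elements of $L$.

The same is true of each $x_f$ with $f\in R_1$. Indeed, $A^*$ does not span $x_f$ in $M_2^*$. So in $M_1^*$ it is spanned by better elements of $A^*$, and these are not $z$-copies.

Removing all these elements from $L$ preserves its rank, so $|N|\le |L|-|R_1|-|Y_1|$. This gives $|R_1|+|Y_1|\le|A_x|+|A_y|$. Symmetrically, $|R_2|+|Y_2|\le|A_z|+|A_y|$. Adding these and using \eqref{eq:RY} proves the lemma.
\end{proof}

If $|A|\ge|D|/\eps$, we return $A$. Otherwise every kernel has size $O(d/\eps)$, and we find a largest one by enumeration. This proves Theorem~\ref{thm:kernel}(a).

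\section{Stable marriage algorithm with orders of bounded defect}\label{sec:marriage}

In this section we prove Theorem~\ref{thm:marriage}(a). All orders have defect at most $K$, where $K\ge1$.

The plan is as follows. We sample a constant number of matchings from an LP solution. Each vertex chooses one of its sampled edges and ranks it as high as its order permits. If the resulting stable matching has only about half the LP value, then nearly all its edges are above the chosen edges at both ends. We make the choices so that a constant fraction of one sampled matching touches no such edge.

The difficulty comes from edges that are rarely above the choice at one end and always above it at the other. Independent choices need not avoid them, so we steer them into a small random set of vertices.

\subsection{Description of the algorithm}

For an integer $j\ge4$, which we call a \emph{scale}, put
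\[
s_j=2^{-j},\qquad c_j=\frac{s_j}{16}\Bigl(\frac{s_j}{2}\Bigr)^{256K/s_j^2},\qquad \eta_j=\frac{c_j}{8},\qquad \varphi_j=\lceil\eta_j^{-8K}\rceil .
\]
Three further constants are fixed in the following order: $J$ from Lemma~\ref{lem:scale}, then $\tau=c_J/16$, and then $T$ from Lemma~\ref{lem:sample}. They depend only on $K$.

\paragraph{Sampling.}
For a fractional matching $x$ and $e\in\delta(v)$, let
\[
p_v(e)=1-\sum_{f\in\delta(v):\ e\not\succ_v f}x_f .
\]
The LP maximizes $\sum_e x_e$ over the fractional matchings with $p_u(e)+p_w(e)\le1$ for every edge $e=uw$. Every stable matching is feasible. Let $x$ be an optimal solution and let $\nu$ be its value.

Write $x$ as a convex combination of matchings, and sample $F_1,\dots,F_T$ independently from it. Thus $\E|F_t|=\nu$. Put $n=|F_1|$, and let $V_0$ be the set of vertices covered by all the $F_t$. Then $|V_0|\le2n$.

\paragraph{Heights.}
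For $v\in V_0$, sort its $T$ sampled edges $f$, with repetitions, by nondecreasing $|\up_v f|$. For a \emph{height} $h\in(0,1]$, let $f_v(h)$ be the edge in position $\lceil hT\rceil$. Small heights thus correspond to good edges. Let $\mu_v(e)$ be the Lebesgue measure of $\{h: e\succ_v f_v(h)\}$, and define
\[
V_1=\{v\in V_0:\ \mu_v(e)\le p_v(e)+\tau\ \text{ for all } e\in\delta(v)\}.
\]
The \emph{rare edges} of $v$ at height $h$ and scale $j$ form the set
\[
R_j(v,h)=\{e\in\delta(v):\ e\succ_v f_v(h),\ \mu_v(e)<6s_j\}.
\]

\paragraph{Rounding.}
For each $j=4,\dots,J$, do the following with $s=s_j$.
\begin{enumerate}
\item Put each vertex of $V_1$ into a set $D$ independently with probability $\eta_j$. Call $v\in V_1$ \emph{ready} if, for some $h\le s$, no edge of $R_j(v,h)$ has its other endpoint in $V_1\setminus D$. Fix one such height for each ready vertex.
\item The vertices $v\in V_1$ choose heights $h_v$ independently. A ready vertex becomes \emph{active} with probability $1/2$, and then takes its fixed height. A vertex that is not active takes a uniform height in $(0,1-4s]$. Write $f_v=f_v(h_v)$.
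\item At $v\in V_1$, take a linear extension of $\succ_v$ in which only the edges of $\up_v f_v$ precede $f_v$. At the other vertices take any linear extension. Let $A_j$ be the Gale--Shapley matching of the whole graph for these total orders.
\end{enumerate}
The algorithm returns the largest of the matchings $A_j$, denoted by $A$. It runs in polynomial time, and $A$ is stable for the original orders.

\begin{lemma}\label{lem:sample}
If $T$ is large enough in terms of $K$ and $\tau$, then $\E|V_0\setminus V_1|\le2\tau\nu$.
\end{lemma}

\begin{proof}
Fix $v$ and consider the sets $\{f: e\succ_v f\}$ for $e\in\delta(v)$. If they shatter $k\ge2$ edges, then any two of these edges witness a defect of at least $2^{k-2}$. So their VC-dimension is at most $2+\log_2K$.

The probability that $F_t$ meets the set of $e$ is at most $p_v(e)$. Apply the uniform convergence theorem of Vapnik and Chervonenkis \cite{VC} to $F_2,\dots,F_T$. For large $T$ and any value of $F_1$, with probability at least $1-\tau$, the frequencies of all these events among the $T$ samples are within $\tau$ of their probabilities. Now sum over the vertices covered by $F_1$, whose expected number is $2\nu$.
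\end{proof}

Since $2\tau\le s_j$ for $j\le J$, the LP constraints give
\begin{equation}\label{eq:mu}
\mu_u(e)+\mu_w(e)\le1+s_j\qquad\text{for every edge $e=uw$ with $u,w\in V_1$.}
\end{equation}
The rest of the analysis uses the defect only through the next lemma.

\begin{lemma}\label{lem:few}
For $v\in V_0$, $h\in(0,1]$ and $a>0$, at most $K/a$ edges $e\succ_v f_v(h)$ satisfy $\mu_v(e)\le1-h-a$.
\end{lemma}

\begin{proof}
For $h'\ge h$ we have $|\up_v f_v(h)|\le|\up_v f_v(h')|$, and hence $|\up_v f_v(h)\setminus\up_v f_v(h')|\le K$. Each edge in the statement lies in this difference for a set of $h'\in[h,1]$ of measure at least $a$. Integrate over $h'$.
\end{proof}

Taking $a=1/4$, we see that $|R_j(v,h)|\le4K$ for all $j\ge4$ and $h\le1/16$.

\subsection{Existence of a good scale}

Fix the samples and an edge $g\in F_1$. Let $R_j(h)$ be the set of pairs $(v,e)$ such that $v\in V_1$ is an endpoint of $g$ and $e\in R_j(v,h)$. These sets shrink as $j$ grows, and have at most $8K$ elements when $h\le1/16$. Call $j$ \emph{good for $g$} if there are $\varphi_j$ heights $h\le s_j$ whose sets $R_j(h)$ are pairwise disjoint. The following argument resembles the proof of the sunflower lemma.

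\begin{lemma}\label{lem:scale}
There is a constant $J$, depending on $K$ but not on $\tau$ or $T$, such that every $g\in F_1$ has a good scale in $[4,J]$.
\end{lemma}

\begin{proof}
For scales $i\ge j$, let $\rho(j,i)$ be the average of $|R_j(h)|$ over $h\in(0,s_i]$. By induction on $r\ge0$, we define integers $J_r(j)\ge j$, depending only on $K,r,j$, with this property:
\begin{quote}
If $\rho(j,i)<r/2$ for all scales $i\in[j,J_r(j)]$, then some scale in $[j,J_r(j)]$ is good.
\end{quote}
Since $\rho\le8K$, we can then take $J=J_{16K+1}(4)$. For $r=0$, the property holds vacuously with $J_0(j)=j$.

Let $r\ge1$ and $\varphi=\varphi_j$. Choose an integer $b$ with $2^b\ge96K\varphi$, and put
\[
j_1=j,\qquad j_{a+1}=J_{r-1}(j_a)+b,\qquad J_r(j)=J_{r-1}(j_\varphi).
\]
Let $I_a=[j_a,J_{r-1}(j_a)]$ for $a=1,\dots,\varphi$, and assume the hypothesis of the property.

Suppose first that for some $a$ and all $i\in I_a$, more than half of the heights in $(0,s_i]$ satisfy $R_{j_a}(h)\ne R_j(h)$. Then $\rho(j_a,i)\le\rho(j,i)-1/2<(r-1)/2$ for all $i\in I_a$. By induction, $I_a$ contains a good scale.

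Otherwise, for each $a$ there are a scale $i_a\in I_a$ and a set $H_a\subseteq(0,s_{i_a}]$ of measure at least $s_{i_a}/2$ on which $R_j(h)=R_{j_a}(h)$. We choose $h_a\in H_a$ for $a=\varphi,\varphi-1,\dots,1$ in turn.

When we choose $h_a$, the sets $R_j(h_{a'})$ with $a'>a$ contain fewer than $8K\varphi$ pairs in total. Each such pair $(v,e)$ has $\mu_v(e)<6s_{j_{a+1}}\le6\cdot2^{-b}s_{i_a}$. It belongs to $R_j(h)$ only for a set of heights of measure at most $\mu_v(e)$. These pairs therefore exclude a measure less than $48K\varphi\,2^{-b}s_{i_a}\le s_{i_a}/2$, and some $h_a\in H_a$ avoids them all. The resulting sets $R_j(h_a)$ are pairwise disjoint, so $j$ is good.
\end{proof}

\subsection{Proof of the approximation ratio}

In the round for scale $j$, let $B$ be the set of edges $e=uw\notin F_1$ such that
\[
u,w\in V_1\setminus D,\qquad e\succ_u f_u,\qquad e\succ_w f_w .
\]
Call an edge of $F_1$ \emph{free} if it shares no endpoint with an edge of $B$.

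\begin{lemma}\label{lem:free}
For any fixed samples, there is a scale $j\le J$ at which the expected number of free edges is at least $c_jn$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scale} and $\sum_{j\ge4}s_j<1$, some $j\le J$ is good for at least $s_jn$ edges of $F_1$. Fix this $j$ and write $s=s_j$.

\emph{Many edges are ready.}
Call $g\in F_1$ ready if all its endpoints in $V_1$ are ready. Suppose that $j$ is good for $g$. Since $G$ is simple and bipartite, distinct pairs $(v,e)$ at the endpoints of $g$ lead to distinct vertices. Each of the $\varphi_j$ disjoint sets $R_j(h)$ has no pair leading into $V_1\setminus D$ with probability at least $\eta_j^{8K}$, and these events are independent. So $g$ is ready with probability at least $1-(1-\eta_j^{8K})^{\varphi_j}\ge1/2$. The expected number of ready edges is thus at least $sn/2$.

\emph{Few edges of $B$ have an active endpoint.}
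Let $e=uw\in B$ with $u$ active. If $\mu_u(e)\le1-2s$, then $e$ is one of at most $K/s$ such edges at $u$, by Lemma~\ref{lem:few} and $h_u\le s$. Otherwise $\mu_w(e)<3s$ by \eqref{eq:mu}. Then $e$ is one of at most $K/s$ such edges at $w$, by Lemma~\ref{lem:few} and $h_w\le1-4s$. Hence at most $4Kn/s$ edges of $B$ have an active endpoint.

\emph{Ready edges are often free.}
Fix $D$ and a ready edge $g$. Condition on the event that all its endpoints in $V_1$ are active, which has probability at least $1/4$. A vertex $w$ outside $g$ has at most one edge $e=uw$ to an endpoint $u$ of $g$. Let $q_w$ be the conditional probability that this edge exists and lies in $B$. These events are independent for different $w$.

If $q_w>0$, then $w\in V_1\setminus D$, the vertex $u$ is active, and $e\succ_u f_u$. By the choice of $h_u$, the edge $e$ is not rare at $u$. So $\mu_u(e)\ge6s$, and $\mu_w(e)\le1-5s$ by \eqref{eq:mu}. Thus $e\not\succ_w f_w(h)$ on a subset of $(0,1-4s]$ of measure at least $s$. Since $w$ is active with probability at most $1/2$, we get $q_w\le1-s/2$.

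For $0\le q\le1-s/2$ we have $1-q\ge(s/2)^{2q}$. This is clear for $q\ge1/2$, and follows from $1-q\ge4^{-q}$ for $q\le1/2$. Put $\lambda_g=\sum_wq_w$. Given $D$, the edge $g$ is therefore free with probability at least $\frac14(s/2)^{2\lambda_g}$.

An edge of $B$ touches at most two edges of $F_1$. So the second step gives $\sum_g\lambda_g/4\le8Kn/s$, where the sum is over ready edges. Hence at most $sn/4$ ready edges have $\lambda_g>128K/s^2$. Averaging over $D$, the expected number of free edges is at least
\[
\Bigl(\frac{sn}2-\frac{sn}4\Bigr)\cdot\frac14\Bigl(\frac s2\Bigr)^{256K/s^2}=c_jn.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
At every scale $j$, the number of free edges is at most
\[
2|D|+2|V_0\setminus V_1|+4\sum_{t=1}^T\bigl(2|A_j|-|F_t|\bigr).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices covered by $A_j$. It meets every edge, because $A_j$ is maximal. Hence $2|A_j|-|F_t|$ is the number of vertices of $Z$ missed by $F_t$ plus the number of edges of $F_t$ inside $Z$. Call $v\in Z$ \emph{spoiled} if some $F_t$ misses $v$ or matches it into $Z$. There are at most $2\sum_t(2|A_j|-|F_t|)$ spoiled vertices.

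Suppose that neither endpoint of $e\in A_j$ is spoiled or lies in $D\cup(V_0\setminus V_1)$. Then both endpoints lie in $V_1\setminus D$, and $e\notin F_1$. At each endpoint $v$, the edge $f_v$ leads to a vertex outside $Z$. By stability for the total orders, $e$ precedes $f_v$, so $e\succ_v f_v$. Thus $e\in B$.

Every free edge touches an edge of $A_j$, which cannot lie in $B$. That edge therefore has an endpoint that is spoiled or lies in $D\cup(V_0\setminus V_1)$. Each edge of $A_j$ touches at most two edges of $F_1$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marriage}(a)]
Fix the samples and take $j$ from Lemma~\ref{lem:free}. The conditional expectation of $2|D|$ is at most $4\eta_jn=c_jn/2$. Since $c_j\ge c_J$ and $|A|\ge|A_j|$, Lemma~\ref{lem:count} yields
\[
\frac{c_Jn}2\le2|V_0\setminus V_1|+4\sum_{t=1}^T\Bigl(2\,\E\bigl[\,|A|\;\big|\;F_1,\dots,F_T\bigr]-|F_t|\Bigr).
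\]
Taking expectations and using Lemma~\ref{lem:sample}, we get $c_J\nu/2\le4\tau\nu+4T(2\E|A|-\nu)$. As $\tau=c_J/16$, it follows that
\[
\E|A|\ge\Bigl(\frac12+\frac{c_J}{32T}\Bigr)\nu .\qedhere
\]
\end{proof}

\section{Inapproximability with all other classes}\label{sec:hard}

\subsection{Structural observations}

A hereditary class need not be decidable, so we first extract explicit posets from it.

\begin{lemma}\label{lem:blocks}
Suppose that $\dist$ is unbounded on a hereditary class $\cC$. Then $\cC$ contains posets $P_1,P_2,\dots$ such that $P_n$ can be constructed in time polynomial in $n$ and consists of $n$ disjoint \emph{blocks}, each inducing $2+2$. Any $k$ consecutive blocks induce $P_k$. Moreover, one of the following holds.
\begin{enumerate}[(I)]
\item Each block $i$ contains a pair $a_i\succ b_i$ such that no element of another block is above $b_i$.
\item There are distinct elements $f_1,f_2,t_0$ and $o_\lambda,t_\lambda$ $(\lambda\in\Lambda)$ of $P_9$ such that $t_0\succ f_1$, each $o_\lambda$ is above exactly one of $f_1,f_2$, and
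\begin{equation}\label{eq:station}
\text{for all $p,q\in\{1,2\}$ there is $\lambda\in\Lambda$ with $o_\lambda\succ f_p$ and $t_\lambda\succ f_q$.}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a maximal family of disjoint induced copies of $2+2$ leaves an interval order. So the members of $\cC$ contain arbitrarily many disjoint copies. Write the $i$th copy as $a_i\succ b_i$, $a_i'\succ b_i'$, and color each pair $i<j$ by the relations between the two copies. There are finitely many colors. By Ramsey's theorem and heredity, there is one color such that, for every $n$, the poset $P_n$ with $n$ blocks and all pairs of this color belongs to $\cC$.

Suppose that (I) fails for both choices of the pair. In $P_9$, put $f_1=b_5$ and $f_2=b_5'$. By homogeneity, each $f_p$ is below an element in each of the four earlier blocks or in each of the four later blocks. It is also below an element of its own block.

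If some element is above both $f_1$ and $f_2$, then by homogeneity at least four are. Take three of them as $t_0,t_1,t_2$, and put $\Lambda=\{1,2\}$, $o_1=a_5$ and $o_2=a_5'$.

Otherwise each $f_p$ is below five elements that are not above $f_{3-p}$. Put $\Lambda=\{1,2\}^2$. Among these ten elements choose distinct $t_0\succ f_1$, $o_{pq}\succ f_p$ and $t_{pq}\succ f_q$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $\df$ is unbounded on a hereditary class $\cC$. Then, in time polynomial in $n$, one can construct a poset in $\cC$ with elements $f_1,f_2$ for which $\up f_1$ and $\up f_2$ are disjoint and have size $n$.
\end{lemma}

\begin{proof}
Take $f_1,f_2$ witnessing a large defect. By Ramsey's theorem, each $\up f_p\setminus\up f_{3-p}$ contains an $n$-element chain or antichain $X_p$. By transitivity, there are no relations between $X_1\cup\{f_1\}$ and $X_2\cup\{f_2\}$. The induced poset is therefore determined by $n$ and the types of $X_1$ and $X_2$. By heredity, one pair of types occurs for every $n$.
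\end{proof}

A small example shows where matroids enter. Take $o_1\succ f_1$ and $o_2\succ f_2$ forming a $2+2$, in a matroid of rank two. Let $o_1$ be parallel to $f_2$, and let $o_2$ be parallel to $f_1$. Then $\{f_1,f_2\}$ dominates $o_1$ and $o_2$. No linear extension has this property, as it would need $o_1>f_1>o_2>f_2>o_1$. If an element of a third parallel class replaces $f_2$, then $o_1$ is no longer dominated. So accepting one offer creates a new offer, and we will arrange these offers in a chain.

\subsection{NP-hardness of $(2-\eps)$-approximation for matroid kernels}

We prove Theorem~\ref{thm:kernel}(b). Each matroid will be a direct sum of \emph{parts}. Whether an element is dominated depends only on the order inside its part. We place the parts of $M_i$ in disjoint runs of consecutive blocks of a large poset from Lemma~\ref{lem:blocks}, and delete the unused elements. Both orders then belong to $\cC$.

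An element that we do not assign to a part of $M_i$ is a coloop of $M_i$. Every kernel must dominate it in the other matroid.

\paragraph{The control.}
Take a 3-CNF formula with $m$ clauses in which each variable occurs at most four times and with both signs. Satisfiability of such formulas is NP-hard, by \cite{Tovey} and the removal of pure literals. We encode the formula by paths with forbidden pairs, in the manner of \cite{GMO}.

Two occurrences $\alpha,\beta$ of literals \emph{conflict} if the literals are complementary. For each ordered conflicting pair, create elements $y_{\alpha\beta}$ and $z_{\alpha\beta}$. For each clause $j$, create a \emph{trigger} $c_j$. The parts are as follows.
\begin{itemize}
\item In $M_1$, each $\{y_{\alpha\beta},y_{\beta\alpha}\}$ is a parallel pair of incomparable elements.
\item In $M_2$, each $\{y_{\alpha\beta},z_{\alpha\beta}\}$ is a parallel pair with $y_{\alpha\beta}\succ_2z_{\alpha\beta}$.
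\item In $M_1$, clause $j$ has a graphic part. Two terminals are joined by the edge $c_j$ and by internally disjoint paths, one for each occurrence $\alpha$ in the clause. The edges of the path of $\alpha$ are the elements $z_{\alpha\beta}$. The order on this part is arbitrary, except that $c_j$ is minimal.
\end{itemize}
The triggers will be placed in $M_2$ later. Let $h\ge m$ be the number of elements created so far.

Call a set $X_0$ of non-trigger control elements a \emph{certificate} if it is independent in both matroids, dominates all triggers in $M_1$, and dominates every other control element in $M_1$ or $M_2$.

\begin{lemma}\label{lem:control}
If the formula is satisfiable, then a certificate exists. Otherwise, in any instance containing these parts, every kernel dominates some trigger in $M_2$.
\end{lemma}

\begin{proof}
Given a satisfying assignment, let $X_0$ contain all $y_{\alpha\beta}$ with $\alpha$ false. In each clause part, add a base of $\{z_{\alpha\beta}:\alpha\text{ true}\}$ chosen greedily along a linear extension of $\succ_1$. This set is independent in both matroids.

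If $\alpha$ is false, then $y_{\alpha\beta}$ dominates $z_{\alpha\beta}$ in $M_2$. If $\alpha$ is true, then in $M_1$ the element $y_{\beta\alpha}$ dominates $y_{\alpha\beta}$, and the greedy base dominates $z_{\alpha\beta}$. Each trigger is spanned by the path of a true occurrence and is minimal in its part. So it is dominated in $M_1$.

Conversely, suppose that a kernel $X$ dominates no trigger in $M_2$. Then each trigger lies outside $X$ and is spanned by $X$ in $M_1$. So $X$ contains the whole path of some occurrence in each clause. If two of these occurrences $\alpha,\beta$ conflicted, then $X$ would contain $z_{\alpha\beta}$ and $z_{\beta\alpha}$. It would then contain neither $y_{\alpha\beta}$ nor $y_{\beta\alpha}$, and would dominate $y_{\alpha\beta}$ in neither matroid. Hence the formula is satisfiable.
\end{proof}

\paragraph{The amplifier.}
We now let a single trigger halve the size of the kernel.

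\begin{lemma}\label{lem:amplify}
For every $n\ge2m$, the control can be extended by $O(n)$ elements to an instance of $\kernel(\cC)$ with the following properties. If a certificate exists, then some kernel has at least $2n$ elements. Every kernel that dominates a trigger in $M_2$ has at most $n+5h$ elements.
\end{lemma}

\begin{proof}
We treat the two cases of Lemma~\ref{lem:blocks} separately.

\medskip\noindent\emph{Case (I).}
Create elements $e_k,f_k,g_k$ for $1\le k\le n$, and \emph{keys} $\kappa_1,\dots,\kappa_m$. The new parts of $M_2$ are the parallel pairs $e_k\succ_2g_k$ and $c_j\succ_2\kappa_j$. The matroid $M_1$ gets one new part, a variant of the binary spike. It is represented over $\mathrm{GF}(2)$, using independent vectors $u_0,\dots,u_n,w_1,\dots,w_{m-1}$, by
\[
f_k=u_k,\qquad e_k=u_0+u_k,\qquad \kappa_j=w_j\ \ (j<m),\qquad \kappa_m=\sum_{k=0}^nu_k+\sum_{j<m}w_j .
\]
Place $e_k,f_k,\kappa_j$ at $a_k,b_k,b_{n+j}$, respectively. Then $e_k$ is above $f_k$, but above no other $f_l$ and no key.

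Add all $f_k$, all $g_k$ and all keys to a certificate. The result is independent in both matroids. Since $e_k=\sum_j\kappa_j+\sum_{l\ne k}f_l$, it dominates every $e_k$ in $M_1$. So it is a kernel of size at least $2n$.

Now let a kernel $X$ dominate $c_j$ in $M_2$. Then $c_j\in X$ and $\kappa_j\notin X$. A circuit of $M_1$ that contains one key contains all of them. A circuit that contains $e_k$ and no key contains $f_k$. Thus an element $e_k\notin X$ would be dominated in neither matroid. So $X$ contains every $e_k$, and hence no $g_k$. The new part of $M_1$ has rank $n+m$, which gives $|X|\le n+m+h$.

\medskip\noindent\emph{Case (II).}
Create parts $1,\dots,n$, called \emph{stations}. The odd stations belong to $M_2$ and the even ones to $M_1$. Each is ordered as a subposet of $P_9$, with its elements placed as follows.
\begin{itemize}
\item Station $k$ has two \emph{private} elements $f_1^k,f_2^k$, placed at $f_1,f_2$. They are coloops of the other matroid.
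\item For $k<n$ and $\lambda\in\Lambda$ there is a \emph{link} $\ell^k_\lambda$. It is \emph{outgoing} in station $k$, where it is placed at $o_\lambda$. It is \emph{incoming} in station $k+1$, where it is placed at $t_\lambda$.
\item The trigger $c_j$ is an additional incoming element of station $2j-1$, placed at $t_0$.
\end{itemize}
Each station has rank two and at most three parallel classes, so it is graphic. The incoming elements form one class. For $p=1,2$, another class consists of $f_p^k$ and the outgoing links that are not above $f_p^k$.

Add all private elements to a certificate. Each link is then dominated, by a parallel private element, in the station where it is outgoing. So we obtain a kernel of size at least $2n$.

Let $X$ be any kernel. It spans the private elements in their stations, so it contains a base of every station. It contains at most one outgoing link of each station, because these links are parallel in the next station.

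We claim that if $X$ contains an incoming element $t$ of a station $k<n$, then it contains an incoming element of station $k+1$. Suppose not. Then the base of station $k$ is $\{t,f_p^k\}$ for some $p$. The base of station $k+1$ has no incoming element and at most one outgoing link, so it contains some $f_q^{k+1}$. Choose $\lambda$ for $p,q$ by \eqref{eq:station}. In both stations, $\ell_\lambda^k$ is parallel to neither element of the base and is above one of them. So it is dominated in neither matroid. This contradiction proves the claim.

Now let $X$ dominate $c_j$ in $M_2$. The base of station $2j-1$ cannot consist of its two private elements, since $t_0\succ f_1$. So $X$ contains an incoming element of station $2j-1$ or $2j$. By the claim, it contains an incoming link of every station $k\ge2m$. The stations with $2m\le k<n$ are therefore filled by links. Altogether $X$ has at most $n-1$ links and at most $4m$ private elements, so $|X|\le n+4m+h$.
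\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(b) and Corollary~\ref{cor:sum}]
Take $n=\lceil10h/\eps\rceil$, so that $2n/(2-\eps)>n+5h$. By Lemmas~\ref{lem:control} and~\ref{lem:amplify}, a $(2-\eps)$-approximation decides satisfiability. All parts are binary. In the setting of Corollary~\ref{cor:sum}, we may take $P_n$ to be the ordinal sum of $n$ copies of $2+2$. Then (II) holds, and all parts are graphic and of bounded size.

For the oracle bound we hide a single circuit, a standard device \cite{JK}. Use a control with one trigger $c$ and $r\ge2$ disjoint conflicts, so that $h=4r+1$. Keep the parallel pairs, and replace the clause parts by one part of rank $r+1$ on $c$ and the $2r$ elements $z_{\alpha\beta}$. As before, $c$ is minimal. Let $Q$ contain one of $z_{\alpha\beta},z_{\beta\alpha}$ for each conflict, chosen uniformly at random. The bases of the part are all $(r+1)$-element sets except $Q\cup\{c\}$. This defines a sparse paving matroid.

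The set $Q\cup\{y_{\alpha\beta}: z_{\alpha\beta}\notin Q\}$ is a certificate. So, by the proof of Lemma~\ref{lem:amplify}, a $(2-\eps)$-approximate kernel avoids $c$ and spans it in $M_1$. As in Lemma~\ref{lem:control}, it contains at most one $z$-element of each conflict. Its set of $z$-elements must therefore be $Q$.

Fix the random bits of an algorithm that makes at most $q$ queries, and run it with the uniform matroid in place of this part. The run on the true instance is identical unless some query meets the part in exactly $Q\cup\{c\}$. The queries and the output single out at most $q+1$ candidates for $Q$. So the success probability is at most $(q+1)2^{-r}$. Since $|S|=O(r/\eps)$, the bound follows.
\end{proof}

\subsection{Hardness of $(2-\eps)$-approximation for stable marriage}

It remains to prove Theorem~\ref{thm:marriage}(b). A \emph{unique game} consists of a regular bipartite graph $(V,W;E)$, a set of $R$ labels, and for each edge a bijection between the labels of its endpoints. A labeling \emph{satisfies} an edge if it respects this bijection. By composing bijections, we can transport labels along any walk.

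\begin{hypothesis}[Bansal and Khot \cite{BK}; see also \cite{BN}]\label{hyp:BK}
For all $\eta,\gamma,\delta>0$ there is $R$ such that it is NP-hard to distinguish the following two kinds of unique games with $R$ labels.
\begin{description}
\item[Yes:] Some labeling satisfies all edges between sets $V'\subseteq V$ and $W'\subseteq W$ of density at least $1-\eta$.
\item[No:] No labeling satisfies a $\gamma$ fraction of the edges. Moreover, any subsets of $V$ and $W$ of density at least $\delta$ are joined by an edge.
\end{description}
\end{hypothesis}

Call $x,y\in\mathbb Z_{2m}^R$ \emph{close} if $x_i-y_i\in\{0,\pm1\}$ for all $i$. We use the following consequence of \cite[Theorem~3.1]{DMR}.

\begin{theorem}[Dinur, Mossel and Regev \cite{DMR}]\label{thm:DMR}
For all $m\ge2$ and $\beta>0$ there is $\ell$ with the following property. For every $R$, one can assign to each subset of $\mathbb Z_{2m}^R$ a list of at most $\ell$ coordinates, compatibly with permutations of the coordinates, so that any two sets of density at least $\beta$ with no close pair between them have intersecting lists.
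\end{theorem}

To obtain this form, apply the cited theorem to the symmetric Markov operator that adds a uniform element of $\{0,\pm1\}$. Its nontrivial eigenvalues have absolute value less than $1$. The list consists of the coordinates with large low-level influence.

A \emph{conflict system} has $n$ left and $n$ right agents. Each agent has two \emph{options}, and some pairs of a left and a right option are in conflict. The next lemma is a long code reduction in the style of \cite{BK,DMR}.

\begin{lemma}\label{lem:system}
Assuming Hypothesis~\ref{hyp:BK}, for every $0<\eps<1$ it is NP-hard to distinguish the following two kinds of conflict systems.
\begin{description}
\item[Yes:] All but at most $\eps n$ agents on each side can choose an option so that no two chosen options conflict.
\item[No:] Among any $\eps n$ left options and any $\eps n$ right options there is a conflict.
\end{description}
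\end{lemma}

\begin{proof}
Put $m=\lceil4/\eps\rceil$ and $\beta=\eps/4$. Take $\ell$ from Theorem~\ref{thm:DMR} and put $t=\ell+1$. We reduce from unique games with
\[
\eta=\frac{\eps}{2t+2},\qquad \delta=\frac{\beta}{2t},\qquad \gamma=\frac{\beta}{2t^2\ell^2}.
\]

A \emph{left site} is a tuple $(w;v_1,\dots,v_t)$, where $w\in W$ and the $v_i$ are neighbors of $w$. A \emph{right site} is a vertex $w\in W$. The options of a site are the points of $\mathbb Z_{2m}^R$, with coordinates indexed by the labels of $w$. Its agents are the pairs $\{x,\,x+(m,\dots,m)\}$.

An option $x$ of $(w;v_1,\dots,v_t)$ conflicts with an option $y$ of $w'$ if, for some $v_i$ adjacent to $w'$, the two points are close when the coordinates are identified along the walk $w\,v_i\,w'$. Finally, replicate the agents of each side equally often, with the same conflicts, so that the two sides have the same size. It suffices to check both cases in terms of densities, before this replication.

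In the Yes case, discard the sites that involve a vertex outside $V'\cup W'$. By regularity, they form a fraction at most $(t+1)\eta=\eps/2$ of each side. In each remaining site, consider the coordinate given by the label of $w$. A left agent chooses the option in which this coordinate lies in $\{0,\dots,m-1\}$. A right agent chooses the option in which it lies in $\{m+1,\dots,2m-2\}$. This is possible for all but a fraction $2/m\le\eps/2$ of the right agents. No two chosen options conflict.

In the No case, suppose that a set of left options and a set of right options, both of density at least $\eps/2$, have no conflict. Call a site \emph{dense} if these sets contain at least a $\beta$ fraction of its options. At least a $\beta$ fraction of the sites on each side are dense. Give each dense site its list from Theorem~\ref{thm:DMR}. By expansion, all but a $\delta$ fraction of the vertices $v\in V$ are adjacent to a dense right site. Choose one such site and transport its list to $v$.

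With probability at least $\beta-t\delta=\beta/2$, a random left site is dense and all its $v_i$ have lists. By Theorem~\ref{thm:DMR}, each of these $t$ lists, transported to $w$, meets the list of the site. Since $t>\ell$, two of them meet each other. Hence, for a random $w$ and two independent random neighbors, the two lists exist and meet at $w$ with probability at least $\beta/(2t^2)$.

Label each $v$ by a random element of its list, or arbitrarily if it has no such element. Label each $w$ by transporting the label of a random neighbor. In expectation this satisfies a fraction at least $\beta/(2t^2\ell^2)=\gamma$ of the edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marriage}(b)]
Fix an integer $k$ and a coloring $\chi:\{1,\dots,k\}^2\to\{1,2\}^2$ in which every product of two sets of size at least $\eps k$ receives all four colors. A random coloring fails with probability at most $4^{k+1}(3/4)^{\eps^2k^2}$, so a large constant $k$ suffices.

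Given a conflict system from Lemma~\ref{lem:system}, create $k$ vertices for each agent, called its \emph{copies}. Give each copy two edges $f_1,f_2$ leading to two new leaves. Join copy $i$ of a left agent $u$ to copy $i'$ of a right agent $w$ if $\chi(i,i')=(p,q)$ and option $p$ of $u$ conflicts with option $q$ of $w$. This \emph{inner} edge is placed in $\up f_p$ at its left end and in $\up f_q$ at its right end, using the posets of Lemma~\ref{lem:two}.

The graph is simple and bipartite, and all orders belong to $\cC$. A stable matching covers all $2kn$ copies, so its size is $2kn$ minus its number of inner edges.

In the Yes case, at each copy of an agent that chose option $p$, take a linear extension in which only $\up f_p$ precedes $f_p$. Use arbitrary linear extensions elsewhere, and run the Gale--Shapley algorithm. If such a copy is matched by an inner edge, then this edge lies in $\up f_p$, because the leaf of $f_p$ is uncovered. The chosen options do not conflict. So every inner edge of the matching covers a copy of an agent that made no choice. The matching thus has size at least $(2-2\eps)kn$.

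In the No case, suppose that a stable matching has size at least $(1+3\eps)kn$. Then at least $3\eps kn$ copies on each side are matched to leaves. Call option $p$ of an agent \emph{popular} if at least $\eps k$ of its copies use $f_p$. On each side, the other options account for at most $2\eps kn$ copies, so at least $\eps n$ options are popular. Hence two popular options conflict. By the choice of $\chi$, an inner edge of their color joins two copies that use them. This edge blocks the matching, a contradiction.

The gap $(2-2\eps)/(1+3\eps)$ tends to $2$ as $\eps\to0$, which completes the proof.
\end{proof}

\end{document}
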